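\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremcorollary}{Corollary}[theorem]
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Dyson Equations without Flatness:\\[3pt]
H\"older Continuity of the Density of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the matrix Dyson equation on a finite von Neumann algebra with an
arbitrary symmetric, completely positive covariance map. We prove that the density of
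states is H\"older continuous, with the optimal exponent $1/3$, near every energy at
which the coefficients of the equation have a positive definite linear combination.
We assume neither flatness nor irreducibility of the covariance, and no bound on the
solution. The constants do not depend on the dimension. In particular, every centered
operator-valued semicircular element in a tracial von Neumann algebra has a
$1/3$-H\"older density away from zero. The same is true for centered Wigner-type
matrices with any variance profile whose row sums are bounded. At a spectral edge in
this region, the density vanishes at least like a square root. For flat covariance maps
we obtain these conclusions at all energies, without assuming that the solution is bounded.
\end{abstract}

\section{Introduction}\label{sec:intro}
The matrix Dyson equation is
\begin{equation}\label{eq:dyson}
-M(z)^{-1}=z-A+\cS[M(z)],\qquad \im z>0.
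\end{equation}
Here $A$ is a self-adjoint element of a von Neumann algebra with a tracial state
$\tau$, and $\cS$ is a positive linear map, called the \emph{covariance map}. The unknown
$M(z)$ is required to have positive imaginary part. The function $\tau(M(z))$ is the
Stieltjes transform of a probability measure $\mu$, called the \emph{density of states}.

The measure $\mu$ approximates the eigenvalue distribution of a wide class of large
Hermitian random matrices with mean $A$ and covariance $\cS$; see \cite{AjEK2,BBvH}.
It is also the exact distribution of a shifted operator-valued semicircular element
\cite[Chapter~9]{MS}. The basic example is the pencil
\begin{equation}\label{eq:pencil}
A\otimes1+\sum_{i=1}^r A_i\otimes s_i,\qquad \cS[T]=\sum_{i=1}^rA_iTA_i,
\end{equation}
with Hermitian $n\times n$ coefficients and free standard semicircular variables $s_i$.

The regularity theory of $\mu$ goes back to Biane \cite{Biane}, who showed that free
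convolution with a semicircle law always has a $1/3$-H\"older density. Helton, Rashidi
Far, and Speicher \cite{HRS} proved that \eqref{eq:dyson} is uniquely solvable. Ajanki,
Erd\H os, and Kr\"uger developed its regularity theory for uniformly primitive variance
profiles \cite{AjEK1} and for matrices \cite{AjEK2}. Alt \cite{Alt} treated Gram matrices.

The work closest to ours is that of Alt, Erd\H os, and Kr\"uger \cite{AEK}. They call $\cS$
\emph{flat} if $\cS[T]$ is comparable to $\tau(T)I$ for all $T\ge0$. For flat $\cS$ they
prove that the density is H\"older continuous with an unspecified exponent
\cite[Proposition~2.3]{AEK}. They reach the exponent $1/3$ under the further assumption
that $M(z)$ stays bounded in operator norm \cite[Proposition~2.4]{AEK}. Without flatness
they show that $\mu$ has a locally bounded density outside the convex hull of the spectrum of $A$
\cite[Proposition~2.1]{AEK}. For $A=0$, this is the whole line except the origin.

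Flatness is a mean-field condition. It fails for band matrices and for every pencil
\eqref{eq:pencil} with $r<n$, and much less is known in its absence. Belinschi \cite{Bel}
carried part of Biane's analysis over to operator-valued free convolution. Mai \cite{Mai}
estimated the dependence of $\mu$ on the data in the L\'evy distance. Huang, Su, and Xu
\cite{HSX} classified the regular singularities for a fixed, finite, irreducible variance
profile. Kargin \cite{Kar1,Kar2} studied the density at the origin for a fixed pencil with
$A=0$. For a fixed pencil the Stieltjes transform is algebraic, but this gives no modulus of continuity
that is uniform in $n$. To our knowledge, it has been open whether the density of a general
operator-valued semicircular element is even continuous away from zero.

This paper answers that question, with the optimal exponent. There are two main results.
\begin{enumerate}
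\item \textbf{The definite case:} $\cS$ is any symmetric, completely positive map, and the
data are \emph{definite} at the energy $E$. For \eqref{eq:pencil}, this means that some
real linear combination of $E-A,A_1,\dots,A_r$ is positive definite. If $A=0$, the
condition holds at every $E\ne0$.
\item \textbf{The flat case:} $\cS$ is flat, $A$ and $E$ are arbitrary, and $M(z)$ is allowed
to be unbounded as $z$ approaches the real axis.
\end{enumerate}
In each case we prove $\|M'(z)\|_1\le C(\im z)^{-2/3}$ in the norm $\|T\|_1=\tau(|T|)$.
Hence $M$ has $1/3$-H\"older boundary values, and so does the density. We also bound
$\re\tau(M'(z))$ from below, which yields a square-root upper bound at spectral edges.

Several of our tools come from earlier work. The balanced polar decomposition
$M=QUQ^*$ and the transformed covariance map $\Phi$ are those of \cite{AjEK2,AEK}. The use
of covariance modes, and the bound on a transformed mode obtained from
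$\Phi[\im U]\le\im U$, are due to Karpeshina \cite[Section~4.2]{Karp}, who worked with
positive modes of a continuum equation. We write the quadratic form of $\Phi$ as an integral
of squared commutators. This is a variant of a formula for quantum Gibbs samplers due to
Rouz\'e, Stilck Fran\c ca, and Alhambra \cite{RFA} and Chen and Rouz\'e \cite{CR}; see also
Vernooij and Wirth \cite{VW}. We prove the versions that we need.

The difference from \cite{AjEK1,AjEK2,AEK} lies in the treatment of the linearized equation.
Those papers invert it by means of a spectral gap of $\Phi$. Without flatness, $\Phi$ can
have any number of eigenvalues near $1$ and near $-1$, and we do not estimate the inverse.
We show instead that a solution of the linearized equation almost intertwines the
coefficients of the Dyson equation, and that definiteness prevents such a solution from being
large. The main new estimate is Lemma~\ref{lem:key}, which holds for all data.

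Section~\ref{sec:notation} fixes the notation and defines definiteness.
Section~\ref{sec:main} states the results. Section~\ref{sec:proofs} contains the proofs:
Sections~\ref{sub:balanced}--\ref{sub:key} give the estimates valid for all data,
Sections~\ref{sub:definite} and~\ref{sub:flat} bound the derivative in the two cases,
Section~\ref{sub:boundary} passes to the real axis, and Section~\ref{sub:technical}
proves a technical lemma on the Sylvester equation. Appendix~\ref{app:strip} verifies an
integral formula, and Appendix~\ref{app:sharp} shows that the exponent is optimal.

\section{Notation and assumptions}\label{sec:notation}
Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let
$\cA\subset\cM$ be a von Neumann subalgebra containing the unit $I$, and let
$\EE:\cM\to\cA$ be the trace-preserving conditional expectation. We fix $A=A^*\in\cA$ and
$X=X^*\in\cM$ and set
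\begin{equation}\label{eq:S}
\cS[T]=\EE[XTX],\qquad T\in\cA.
\end{equation}
This map is completely positive and \emph{symmetric}, that is,
$\tau(T_1\cS[T_2])=\tau(\cS[T_1]T_2)$. Conversely, every normal, symmetric, completely
positive map on $\cA$ has the form \eqref{eq:S}, with $X$ an $\cA$-valued semicircular element
in a suitable tracial algebra $\cM$ \cite{Shl}. Thus \eqref{eq:S} is no further restriction.

Replacing $(A,\cS,z)$ by $(A/c,\cS/c^2,z/c)$ multiplies $M$ by $c$. We therefore assume
throughout that
\begin{equation}\label{eq:normalization}
\|A\|\le1,\qquad \cS[I]\le I.
\end{equation}

We write $z=E+i\eta$, $\re T=(T+T^*)/2$, $\im T=(T-T^*)/(2i)$, and
$\{T_1,T_2\}=T_1T_2+T_2T_1$. The notation $T>0$ means positive and invertible.
The positive and negative parts of a self-adjoint $y$ are $y_+$ and $y_-$.
The letter $C$ denotes absolute constants.

The operator norm is $\|T\|$, and $\|T\|_p=\tau(|T|^p)^{1/p}$. We use H\"older's
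inequality, the bound $\|\EE[T]\|_1\le\|T\|_1$, and the fact that $0\le T_1\le T_2$ implies
$\|T_1\|_2\le\|T_2\|_2$. If $f$ is continuous, nondecreasing, and concave on $[0,\infty)$
with $f(0)=0$, then by \cite[Lemma~2.5 and Theorem~4.7]{FK},
\begin{equation}\label{eq:FK}
\tau f(|T_1+T_2|)\le\tau f(|T_1|)+\tau f(|T_2|),\qquad
\tau f(|T_1TT_2|)\le\tau f\bigl(\|T_1\|\|T_2\|\,|T|\bigr).
\end{equation}

For each $\Lambda\in\cA$ with $\im\Lambda>0$, the equation $-M^{-1}=\Lambda+\cS[M]$ has
exactly one solution $M_\Lambda$ with $\im M_\Lambda>0$. It is the norm limit of the iterates of
$M\mapsto-(\Lambda+\cS[M])^{-1}$ \cite[Theorem~2.1]{HRS}. The iterates are holomorphic in
$\Lambda$ and bounded by $\|(\im\Lambda)^{-1}\|$, so $M_\Lambda$ is holomorphic by Vitali's
theorem. We put $M(z)=M_{z-A}$. By \cite[Proposition~2.1]{AEK},
\[
g(z):=\tau(M(z))=\int\frac{\mu(\mathrm dx)}{x-z}
\]
for a probability measure $\mu$ supported in $[-\|A\|-2,\|A\|+2]\subset[-3,3]$.

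A \emph{mode} of $\cS$ is a self-adjoint $B\in\cA$ such that
\begin{equation}\label{eq:mode}
BTB\le\cS[T]\qquad\text{for all }T\ge0.
\end{equation}
The zero operator is always a mode. For the pencil \eqref{eq:pencil}, every real combination
$\sum h_iA_i$ with $\sum h_i^2\le1$ is a mode, by the Cauchy--Schwarz inequality.

Let $0<\delta\le1$. We call the data $(A,\cS)$ \emph{$\delta$-definite at $E$} if there are
a number $h\in[-1,1]$ and a mode $B$ with
\begin{equation}\label{eq:definite}
h(E-A)+B\ge\delta I.
\end{equation}
Let $J_\delta$ be the set of such $E$ in $[-4,4]$, and let $J=\bigcup_\delta J_\delta$.
If \eqref{eq:definite} holds, then
\begin{equation}\label{eq:open}
(\widetilde A,\cS)\text{ is $\delta/2$-definite at }\widetilde E
\quad\text{whenever}\quad |\widetilde E-E|+\|\widetilde A-A\|\le\delta/2.
\end{equation}
In particular, $J$ is relatively open in $[-4,4]$.

\section{Main results}\label{sec:main}
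\subsection{The density of states for an arbitrary covariance map}
\begin{theorem}[Definite data]\label{thm:definite}
Assume \eqref{eq:S} and \eqref{eq:normalization}, and let $0<\delta\le1$.

\textup{\textbf{1.}}~For $E\in J_\delta$ and $0<\eta\le2$,
\begin{equation}\label{eq:main-derivative}
\|M(z)\|_2\le\frac3\delta,\qquad
\|M'(z)\|_1\le C\delta^{-10/3}\eta^{-2/3},\qquad
\re g'(z)\ge-\frac8{\delta^2}.
\end{equation}

\textup{\textbf{2.}}~The function $M$ extends continuously to $J+i[0,1]$, with values in
$L^1(\cA,\tau)$, and
\begin{equation}\label{eq:main-holder}
\|M(z_1)-M(z_2)\|_1\le C\delta^{-10/3}|z_1-z_2|^{1/3},\qquad z_1,z_2\in J_\delta+i[0,1].
\end{equation}
On $J$ the measure $\mu$ has the density $\rho(E)=\pi^{-1}\im g(E)$, and
\begin{equation}\label{eq:main-density}
|\rho(E_1)-\rho(E_2)|\le C\delta^{-10/3}|E_1-E_2|^{1/3},\qquad E_1,E_2\in J_\delta.
\end{equation}

\textup{\textbf{3.}}~Let $\widetilde A\in\cA$ be self-adjoint, with $\|\widetilde A\|\le1$ and
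$\|\widetilde A-A\|\le\delta/2$. The solution $\widetilde M$ for the data $(\widetilde A,\cS)$
satisfies
\[
\|\widetilde M(z)-M(z)\|_1\le C\delta^{-10/3}\|\widetilde A-A\|^{1/3},\qquad z\in J_\delta+i[0,1].
\]

\textup{\textbf{4.}}~Let $E_0\in J_\delta\cap[-3,3]$ and $0<r\le\delta/2$. If $\mu$ gives no
mass to one of the intervals $(E_0-r,E_0)$ and $(E_0,E_0+r)$, then
\begin{equation}\label{eq:main-edge}
\rho(E)\le C\delta^{-10/3}\,\frac{|E-E_0|^{1/2}}{r^{1/6}},\qquad |E-E_0|\le r.
\end{equation}
\end{theorem}

\noindent{\em Remark.}
Taking $B=0$ shows that $J_\delta$ contains every point of $[-4,4]$ at distance at least
$\delta$ from the convex hull of the spectrum of $A$. Taking $h=0$ shows that
$J_\delta=[-4,4]$ if $\cS$ has a mode $B\ge\delta I$. Thus a single positive definite
coefficient $A_i$ in \eqref{eq:pencil} makes the density $1/3$-H\"older on the whole line,
whatever the other coefficients are.

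\begin{theoremcorollary}[Operator-valued semicircular elements]\label{cor:semicircular}
Let $X\in\cM$ be a centered $\cA$-valued semicircular element with $\|\EE[X^2]\|=1$.
On $\mathbb R\setminus\{0\}$ its distribution has a density $\rho$, and for $0<\delta\le1$,
\begin{align*}
|\rho(E_1)-\rho(E_2)|&\le C\delta^{-10/3}|E_1-E_2|^{1/3}&&\text{if }|E_1|,|E_2|\ge\delta,\\
\rho(E)&\le C\bigl(\|X\|-|E|\bigr)^{1/2}&&\text{if }\|X\|-\tfrac12\le|E|\le\|X\|.
\end{align*}
\end{theoremcorollary}
\begin{proof}
The function $\EE[(X-z)^{-1}]$ solves \eqref{eq:dyson} with $A=0$ \cite[Chapter~9]{MS}.
So the distribution of $X$ is $\mu$, and $J_\delta\supset\{\delta\le|E|\le4\}$. Since
$1\le\|X\|\le2$, we may apply part~2, and part~4 with $E_0=\pm\|X\|$, $\delta=1$, $r=1/2$.
\end{proof}

\noindent{\em Remark.}
By the Arzel\`a--Ascoli theorem, weak convergence of such distributions implies locally
uniform convergence of their densities on $\mathbb R\setminus\{0\}$. The algebra and the
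covariance map may change arbitrarily along the sequence.

\begin{theoremcorollary}[Variance profiles]\label{cor:profile}
Let $(\Omega,\nu)$ be a probability space. Let $s\ge0$ be a symmetric measurable function on
$\Omega^2$ with $\int s(x,y)\,\nu(\mathrm dy)\le1$ for almost every $x$. The solution with
positive imaginary part of
\[
-\frac1{m_x(z)}=z+\int s(x,y)m_y(z)\,\nu(\mathrm dy)
\]
satisfies
$\int|m_x(z_1)-m_x(z_2)|\,\nu(\mathrm dx)\le C\delta^{-10/3}|z_1-z_2|^{1/3}$
whenever $0<\delta\le1$, $\delta\le|\re z_j|\le4$, and $0<\im z_j\le1$.
\end{theoremcorollary}
\begin{proof}
The integral operator is normal, symmetric, and positive on $\cA=L^\infty(\nu)$. It is
completely positive because $\cA$ is commutative. Apply part~2 with $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definite}]
Part~1 is Lemma~\ref{lem:definite} with $H=I$. Parts~2--4 are derived from that lemma in
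Section~\ref{sub:boundary}.
\end{proof}

\paragraph{Scope of the theorem.}
The exponent $1/3$ cannot be increased; see Appendix~\ref{app:sharp}. Cubic-root cusps also
occur at nonzero energies when $A=0$ \cite[Section~2.1]{AEK}. Definiteness cannot simply be
dropped: there is a centered $2\times2$ pencil whose density grows like $|E|^{-1/3}$ at the
origin \cite{Kar2}. We do not claim that the power of $\delta$ is optimal. The theorem gives
no lower bound on $\rho$ and no operator-norm bound on $M$.

\subsection{The density of states for a flat covariance map}
\begin{theorem}[Flat data]\label{thm:flat}
Assume \eqref{eq:S} and \eqref{eq:normalization}, and suppose that for some $0<\kappa\le1$,
\begin{equation}\label{eq:flat}
\kappa\,\tau(T)I\le\cS[T]\le\tau(T)I\qquad\text{for all }T\ge0.
\end{equation}
There is a constant $C_\kappa$, depending only on $\kappa$, with the following properties.

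\textup{\textbf{1.}}~For $|E|\le4$ and $0<\eta\le2$,
\[
\|M(z)\|_2\le\kappa^{-1/2},\qquad \|M'(z)\|_1\le C_\kappa\eta^{-2/3},\qquad \re g'(z)\ge-1/\kappa.
\]

\textup{\textbf{2.}}~Parts~2--4 of Theorem~\ref{thm:definite} hold with $\delta=1$, with
$[-4,4]$ in place of $J$ and $J_\delta$, and with $C_\kappa$ in place of $C$. In particular,
$\mu$ has a $1/3$-H\"older density on $\mathbb R$.
\end{theorem}
\begin{proof}
Part~1 is Lemma~\ref{lem:flat} with $H=I$. Part~2 is proved in Section~\ref{sub:boundary}.
\end{proof}

\section{Proofs}\label{sec:proofs}
In Sections~\ref{sub:balanced}--\ref{sub:flat} we fix $z=E+i\eta$ with $|E|\le4$ and
$0<\eta\le2$, and write $M=M(z)$. Note that $\|z-A\|\le6$. All operators below are bounded,
although their operator norms need not be bounded uniformly in $\eta$.

\subsection{The balanced form of the equation and of its derivative}\label{sub:balanced}
Put $V=\im M>0$ and $T_0=V^{-1/2}(\re M)V^{-1/2}$, and define
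\[
D=(I+T_0^2)^{-1/2},\qquad U=(T_0+i)D,\qquad Q=V^{1/2}D^{-1/2}.
\]
Then $Q$ is invertible, $U$ is unitary and commutes with $D$, and
\[
M=QUQ^*,\qquad \im U=D,\qquad 0<D\le I,\qquad V=QDQ^*.
\]
We transform the data by $Q$:
\[
W=Q^*Q,\qquad Z_0=Q^*(E-A)Q,\qquad Z=Z_0+i\eta W,\qquad K=Q^*XQ,
\]
\[
\Phi[T]=Q^*\cS[QTQ^*]Q=\EE[KTK].
\]
The map $\Phi$ is symmetric and completely positive. Since $Q^*M^{-1}Q=U^*$, equation
\eqref{eq:dyson} becomes
\begin{equation}\label{eq:balanced}
-U^*=Z+\Phi[U].
\end{equation}
Its imaginary and real parts are
\begin{equation}\label{eq:parts}
\Phi[D]=D-\eta W,\qquad Z_0=-\re U-\Phi[\re U].
\end{equation}
For $T_1,T_2\in\cA$ define the \emph{energy}
\[
\cE(T_1,T_2)=\|T_1\|_2^2+\|T_2\|_2^2-2\re\tau\bigl(T_2^*\Phi[T_1]\bigr).
\]
It is symmetric in its two arguments, and
\begin{equation}\label{eq:energy-split}
\cE(T_1,T_2)=\cE(\re T_1,\re T_2)+\cE(\im T_1,\im T_2).
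\end{equation}

Fix a self-adjoint $H\in\cA$ with $\|H\|\le1$. Let $\dot M$ be the derivative of
$w\mapsto M_{z-A+wH}$ at $w=0$. For $H=I$ this is $M'(z)$. Define $\xi,\zeta,k,\ell,y_1,y_2$ by
\begin{equation}\label{eq:derivative-objects}
\begin{gathered}
\dot M=Q\xi Q^*,\qquad \zeta=U^*\xi U^*,\qquad
\xi=D^{1/2}kD^{1/2},\qquad \zeta=D^{1/2}\ell D^{1/2},\\
y_1=\re(\xi-\zeta),\qquad y_2=\im(\xi-\zeta).
\end{gathered}
\end{equation}
The symbol $\cE$ without arguments means $\cE(\xi,\zeta)$.

\begin{lemma}[The linearized equation]\label{lem:linear}
We have
\begin{equation}\label{eq:k-and-E}
\|k\|\le4/\eta,\qquad \cE\le2\tau(W|\re\zeta|).
\end{equation}
If $H=I$, then also
\begin{equation}\label{eq:re-g}
\re g'(z)=\tfrac12\cE+\tau(Wy_1).
\end{equation}
\end{lemma}
\begin{proof}
Let $u\ne0$ be a vector in the Hilbert space on which $\cM$ acts. The function
$w\mapsto\langle M_{z-A+wH}u,u\rangle$ maps the disc $|w|<\eta$ holomorphically into the upper
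half-plane. The Schwarz lemma gives $|\langle\dot Mu,u\rangle|\le2\eta^{-1}\langle Vu,u\rangle$.
With $v=D^{1/2}Q^*u$, this reads $|\langle kv,v\rangle|\le2\eta^{-1}\|v\|^2$. Since $v$ is
arbitrary, $\|k\|\le4/\eta$.

Differentiating the Dyson equation gives $M^{-1}\dot MM^{-1}=H+\cS[\dot M]$, that is,
$\zeta-\Phi[\xi]=Q^*HQ$. Since $\|\xi\|_2=\|\zeta\|_2$, we obtain
\[
\cE=2\re\tau\bigl(\zeta^*(\zeta-\Phi[\xi])\bigr)=2\tau(Q^*HQ\,\re\zeta).
\]
Now $-W\le Q^*HQ\le W$ gives the second bound in \eqref{eq:k-and-E}. If $H=I$, then
$\cE=2\tau(W\re\zeta)$ and $g'(z)=\tau(W\xi)$, which proves \eqref{eq:re-g}.
\end{proof}

\subsection{The energy as an integral of squared commutators}\label{sub:energy}
For $T\in\cM$, $w\in\mathbb C$, and $t\in\mathbb R$, write
\[
\Delta^wT=D^wTD^{-w},\qquad T_t=\Delta^{it}T,\qquad \|T\|_D=\|D^{1/2}TD^{1/2}\|_2.
\]
Since $D>0$, the function $w\mapsto\Delta^wT$ is entire and bounded on vertical strips. Let
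$\omega$ be the probability measure $\mathrm dt/\cosh(\pi t)$ on $\mathbb R$. Every entire
function $\varphi$ that is bounded on $|\re w|\le1/2$ satisfies
\begin{equation}\label{eq:strip}
2\varphi(0)=\int\bigl(\varphi(it-\tfrac12)+\varphi(it+\tfrac12)\bigr)\,\omega(\mathrm dt);
\end{equation}
see Appendix~\ref{app:strip}.

\begin{lemma}[Commutator formula]\label{lem:commutator}
Let $k,\ell\in\cA$ be arbitrary, and put $\xi=D^{1/2}kD^{1/2}$ and $\zeta=D^{1/2}\ell D^{1/2}$.
Define $R(t)=Kk_t-\ell_tK$, $\widetilde R(t)=K\ell_t-k_tK$, and
\[
e(t)=\|R(t)\|_D^2+\|\widetilde R(t)\|_D^2+\eta\sum_b\|W^{1/2}bD^{1/2}\|_2^2,
\]
where $b$ runs through the four operators $k_t,k_t^*,\ell_t,\ell_t^*$. Then
\[
\int e(t)\,\omega(\mathrm dt)=2\cE(\xi,\zeta).
\]
\end{lemma}
\begin{proof}
For any $b\in\cA$, the first identity in \eqref{eq:parts} gives
\[
\|Kb\|_D^2=\|b^*K\|_D^2=\tau(\Phi[D]\,bDb^*)=\|b\|_D^2-\eta\|W^{1/2}bD^{1/2}\|_2^2.
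\]
Also, $\|k_t\|_D=\|k_t^*\|_D=\|\xi\|_2$ and $\|\ell_t\|_D=\|\ell_t^*\|_D=\|\zeta\|_2$.
Expanding the first two squares in $e(t)$, we find
\[
e(t)=2\|\xi\|_2^2+2\|\zeta\|_2^2
-2\re\tau\bigl(\ell_t^*D\,\Phi[k_tD]\bigr)-2\re\tau\bigl(D\ell_t^*\,\Phi[Dk_t]\bigr).
\]
Set $\varphi(w)=\tau\bigl(\Delta^w(\zeta^*)\,\Phi[\Delta^w\xi]\bigr)$. We have
$k_tD=\Delta^{it-1/2}\xi$ and $Dk_t=\Delta^{it+1/2}\xi$, and likewise for $\ell^*$ and $\zeta^*$.
Hence the last two traces are $\varphi(it-\frac12)$ and $\varphi(it+\frac12)$. Now integrate
and apply \eqref{eq:strip}.
\end{proof}

\begin{corollary}\label{cor:energy}
The energy is nonnegative, and $\|\Phi[T]\|_2\le\|T\|_2$ for all $T\in\cA$. If $x,x'\in\cA$ are
self-adjoint and $y=x-x'$, then
\begin{align}
\tau(\Phi[|x|])&\le\|x'\|_1+\cE(x,x')^{1/2},\label{eq:modulus}\\
\tau(y_+\Phi[y_+])+\tau(y_-\Phi[y_-])&\le\cE(x,x').\label{eq:sign-parts}
\end{align}
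\end{corollary}
\begin{proof}
Since $D$ is invertible, Lemma~\ref{lem:commutator} applies to every pair in $\cA$, so the
energy is nonnegative. In particular, $\|T\|_2^2-\|\Phi[T]\|_2^2=\cE(T,\Phi[T])\ge0$. Expanding
the square now gives $\|\Phi[T_1]-T_2\|_2^2\le\cE(T_1,T_2)$.

The four numbers $\tau(x'_\pm\Phi[x_\pm])$ are nonnegative. Hence
$\cE(|x|,|x'|)\le\cE(x,x')$, which is the usual contraction property of a Dirichlet form
\cite{DL}. It follows that $\|\Phi[|x|]-|x'|\|_2\le\cE(x,x')^{1/2}$, and this gives
\eqref{eq:modulus}.

With $p=x+x'$, direct expansion gives
\[
2\cE(x,x')=\tau\bigl(p(p-\Phi[p])\bigr)+\tau\bigl(|y|(|y|-\Phi[|y|])\bigr)
+2\tau(y_+\Phi[y_+])+2\tau(y_-\Phi[y_-]).
\]
The first two terms are nonnegative because $\Phi$ is a contraction. This proves
\eqref{eq:sign-parts}.
\end{proof}

\subsection{The main inequality}\label{sub:key}
We return to the operators in \eqref{eq:derivative-objects}. The next lemma needs no
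assumption on the sign of $Z_0$.

\begin{lemma}\label{lem:key}
For $j=1,2$,
\begin{equation}\label{eq:key}
\bigl|\tau(Z_0|y_j|)\bigr|\le\sqrt{6\cE}.
\end{equation}
\end{lemma}
\begin{proof}
There are three steps.

\paragraph{Step 1. Two exact identities.}
Since $U$ commutes with $D$, we have $\ell_t=U^*k_tU^*$. Thus
\begin{equation}\label{eq:intertwine}
U\ell_t=k_tU^*,\qquad \ell_tU=U^*k_t.
\end{equation}
Write $R=R(t)$ and $\widetilde R=\widetilde R(t)$. By the first relation in
\eqref{eq:intertwine},
\[
RU^*K+KUR=KUKk_t-\ell_tKU^*K.
\]
Apply $\EE$ and substitute $\Phi[U]=-U^*-Z$ and $\Phi[U^*]=-U-Z^*$ from \eqref{eq:balanced}.
The terms without $Z$ cancel, by the second relation in \eqref{eq:intertwine}. We obtain
\begin{equation}\label{eq:id1}
\EE[RU^*K+KUR]=\ell_tZ^*-Zk_t.
\end{equation}
Using the two relations in the opposite order, we find first that
$\widetilde RUK+KU^*\widetilde R=KU^*K\ell_t-k_tKUK$, and then that
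\begin{equation}\label{eq:id2}
\EE[\widetilde RUK+KU^*\widetilde R]=k_tZ-Z^*\ell_t.
\end{equation}
Subtract \eqref{eq:id1} from \eqref{eq:id2} and insert $Z=Z_0+i\eta W$. This gives
\begin{equation}\label{eq:anticommutator}
\{Z_0,k_t-\ell_t\}
=\EE\bigl[\widetilde RUK+KU^*\widetilde R-RU^*K-KUR\bigr]-i\eta\{W,k_t+\ell_t\}.
\end{equation}

\paragraph{Step 2. A bound for the anticommutator.}
By \eqref{eq:parts},
\[
\|D^{-1/2}KD^{1/2}\|_2^2=\|D^{1/2}KD^{-1/2}\|_2^2=\tau(D^{-1}\Phi[D])\le1.
\]
Since $D^{1/2}RU^*KD^{1/2}=(D^{1/2}RD^{1/2})U^*(D^{-1/2}KD^{1/2})$, H\"older's inequality gives
\[
\|D^{1/2}\EE[RU^*K]D^{1/2}\|_1\le\|R\|_D.
\]
The other three terms under $\EE$ in \eqref{eq:anticommutator} are bounded in the same way, by
$\|R\|_D$ or $\|\widetilde R\|_D$.

Next, \eqref{eq:parts} gives $\eta W\le D$, so $\eta\|D^{1/2}W^{1/2}\|_2^2\le\tau(D^2)\le1$.
Hence, for every $b\in\cA$,
\[
\eta\|D^{1/2}WbD^{1/2}\|_1=\eta\|D^{1/2}b^*WD^{1/2}\|_1\le\eta^{1/2}\|W^{1/2}bD^{1/2}\|_2.
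\]
Adding these estimates and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:anti-bound}
\bigl\|D^{1/2}\{Z_0,k_t-\ell_t\}D^{1/2}\bigr\|_1
\le2\|R\|_D+2\|\widetilde R\|_D+\eta^{1/2}\sum_b\|W^{1/2}bD^{1/2}\|_2\le\sqrt{12\,e(t)}.
\end{equation}

\paragraph{Step 3. Averaging over $t$.}
Let $a=\re(k-\ell)$ if $j=1$, and $a=\im(k-\ell)$ if $j=2$. Then $y_j=D^{1/2}aD^{1/2}$.
Taking a real or imaginary part does not increase $\|\cdot\|_1$. So the bound
$\sqrt{12\,e(t)}$ in \eqref{eq:anti-bound} remains valid with $a_t$ in place of $k_t-\ell_t$.

Put $\sigma=\operatorname{sgn}(y_j)\in\cA$, so that $\|\sigma\|\le1$ and
$\sigma y_j=y_j\sigma=|y_j|$. Then
\[
aD^{1/2}\sigma D^{1/2}=\Delta^{-1/2}|y_j|,\qquad D^{1/2}\sigma D^{1/2}a=\Delta^{1/2}|y_j|.
\]
Apply $\Delta^{it}$ to these identities and set $\psi(w)=\tau(Z_0\Delta^w|y_j|)$. By cyclicity
of the trace,
\[
\tau\bigl(\sigma_tD^{1/2}\{Z_0,a_t\}D^{1/2}\bigr)=\psi(it-\tfrac12)+\psi(it+\tfrac12).
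\]
Now \eqref{eq:strip}, Jensen's inequality, and Lemma~\ref{lem:commutator} give
\[
2|\psi(0)|\le\int\sqrt{12\,e(t)}\,\omega(\mathrm dt)\le\sqrt{24\,\cE}.
\]
This is \eqref{eq:key}.
\end{proof}

\subsection{The derivative estimate for definite data}\label{sub:definite}
\begin{lemma}\label{lem:definite}
If $E\in J_\delta$, then
\[
\|M\|_2\le3/\delta,\qquad \|\dot M\|_1\le C\delta^{-10/3}\eta^{-2/3},\qquad \re g'(z)\ge-8/\delta^2.
\]
\end{lemma}
\begin{proof}
Choose $h$ and $B$ as in \eqref{eq:definite}, and put $\widehat B=Q^*BQ$. By
\eqref{eq:definite} and \eqref{eq:mode},
\begin{equation}\label{eq:transformed-definite}
\delta W\le hZ_0+\widehat B,\qquad \widehat BT\widehat B\le\Phi[T]\quad\text{for }T\ge0.
\end{equation}

\paragraph{Step 1. An upper bound for $W$.}
As in \cite{Karp}, we take $T=D$ and obtain $\widehat BD\widehat B\le\Phi[D]\le D$. Thus
$\|D^{-1/2}\widehat BD^{1/2}\|\le1$. So the self-adjoint operator $\widehat B$ has spectral
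radius at most one, and $\|\widehat B\|\le1$. By \eqref{eq:parts}, $hZ_0\le I+\Phi[I]$.
Therefore
\begin{equation}\label{eq:W-upper}
\delta W\le2I+\Phi[I].
\end{equation}
Corollary~\ref{cor:energy} gives $\|\Phi[I]\|_2\le1$. Hence
$\|M\|_2\le\|Q\|_4^2=\|W\|_2\le3/\delta$.

\paragraph{Step 2. An upper bound for $W^{-1}$.}
We show that
\begin{equation}\label{eq:W-inverse}
\tau(W^{-1})\le C\delta^{-2}.
\end{equation}
Put $G=6I+\cS[QQ^*]$ and $Y=Q^*GQ=6W+\Phi[I]$. Both are positive and invertible. Since
$\|z-A\|\le6$ and $\Phi$ is completely positive, \eqref{eq:balanced} gives
\[
\begin{pmatrix}Y&-U^*\\-U&Y\end{pmatrix}
=\begin{pmatrix}6W&Z\\Z^*&6W\end{pmatrix}
+\begin{pmatrix}\Phi[I]&\Phi[U]\\\Phi[U^*]&\Phi[I]\end{pmatrix}\ge0.
\]
Taking the Schur complement, we get $UY^{-1}U^*\le Y$. Thus
$\|Y^{-1}\|_2\le\|Y\|_2\le19/\delta$.

The Kadison--Schwarz inequality, symmetry, and \eqref{eq:normalization} give
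$\|\cS[T]\|_2^2\le\tau(\cS[T^*T])\le\|T\|_2^2$. Hence $\|G\|_2\le6+\|W\|_2\le9/\delta$. Finally,
\[
\tau(W^{-1})=\|Q^{-1}\|_2^2\le\|Q^{-1}G^{-1/2}\|_4^2\,\|G^{1/2}\|_4^2=\|Y^{-1}\|_2\|G\|_2,
\]
which proves \eqref{eq:W-inverse}.

\paragraph{Step 3. The difference $\xi-\zeta$.}
Let $y$ be $y_1$ or $y_2$. By \eqref{eq:transformed-definite},
\[
\tau(\widehat By_\pm)^2\le\|y_\pm^{1/2}\widehat By_\pm^{1/2}\|_2^2
=\tau(y_\pm\widehat By_\pm\widehat B)\le\tau(y_\pm\Phi[y_\pm]).
\]
Together with \eqref{eq:sign-parts} and \eqref{eq:energy-split}, this gives
$|\tau(\widehat B|y|)|\le\sqrt{2\cE}$. Pair the first inequality in
\eqref{eq:transformed-definite} with $|y|$ and apply Lemma~\ref{lem:key}. Since
$\sqrt6+\sqrt2<4$, we obtain
\begin{equation}\label{eq:W-y}
\tau(W|y_j|)\le4\delta^{-1}\sqrt\cE,\qquad j=1,2.
\end{equation}
For $H=I$, \eqref{eq:re-g} now gives
$\re g'(z)\ge\frac12\cE-4\delta^{-1}\sqrt\cE\ge-8\delta^{-2}$.

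\paragraph{Step 4. A bound for $\xi$.}
By the Cauchy--Schwarz inequality, \eqref{eq:W-y}, and \eqref{eq:W-inverse},
\[
\tau(|y_j|^{1/2})=\tau\bigl(|y_j|^{1/2}W^{1/2}\,W^{-1/2}\bigr)
\le\tau(W|y_j|)^{1/2}\tau(W^{-1})^{1/2}\le C\delta^{-3/2}\cE^{1/4}.
\]
By \eqref{eq:FK}, a bound of the same form holds for $\tau(|\xi-\zeta|^{1/2})$. The estimate
\eqref{eq:sylvester2} of Lemma~\ref{lem:sylvester} and $\|k\|\le4/\eta$ give
\begin{equation}\label{eq:xi}
\|\xi\|_1=\|\zeta\|_1\le C\delta^{-3/2}\eta^{-1/2}\cE^{1/4}.
\end{equation}

\paragraph{Step 5. Closing the estimate.}
Set
\[
N=\tau\bigl(W(|\re\xi|+|\im\xi|+|\re\zeta|)\bigr)<\infty.
\]
For self-adjoint $x$ we have $\|QxQ^*\|_1\le\tau(Qx_+Q^*)+\tau(Qx_-Q^*)=\tau(W|x|)$. Hence
$\|\dot M\|_1\le N$. Also, $\cE\le2N$ by \eqref{eq:k-and-E}.

Let $(x,x')$ be one of the pairs $(\re\xi,\re\zeta)$, $(\im\xi,\im\zeta)$, $(\re\zeta,\re\xi)$.
By \eqref{eq:W-upper}, \eqref{eq:modulus}, and \eqref{eq:energy-split},
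\[
\delta\,\tau(W|x|)\le2\|x\|_1+\tau(\Phi[|x|])\le3\|\xi\|_1+\sqrt\cE.
\]
Summing over the three pairs and using \eqref{eq:xi}, we obtain
\[
N\le C\delta^{-5/2}\eta^{-1/2}N^{1/4}+C\delta^{-1}N^{1/2}.
\]
One of the two terms on the right is at least $N/2$. Therefore
$N\le C\delta^{-10/3}\eta^{-2/3}+C\delta^{-2}$. Since $\delta\le1$ and $\eta\le2$, the second
term is absorbed by the first.
\end{proof}

\subsection{The derivative estimate for flat data}\label{sub:flat}
\begin{lemma}\label{lem:flat}
If \eqref{eq:flat} holds, then
\[
\|M\|_2\le\kappa^{-1/2},\qquad \|\dot M\|_1\le C_\kappa\eta^{-2/3},\qquad \re g'(z)\ge-1/\kappa.
\]
\end{lemma}
\begin{proof}
The a priori bounds in Step~1 are of the kind proved in \cite[Section~3]{AEK}.

\paragraph{Step 1. Bounds for $W$ and $W^{-1}$.}
The lower bound in \eqref{eq:flat} gives
\begin{equation}\label{eq:flat-Phi}
\tau(T\Phi[T])\ge\kappa\,\tau(WT)^2,\qquad T\ge0.
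\end{equation}
Taking $T=W$, we get $\kappa\|W\|_2^4\le\|W\|_2^2$. Thus $\|M\|_2\le\|W\|_2\le\kappa^{-1/2}$.
The upper bound in \eqref{eq:flat} then gives $\|M^{-1}\|\le6+2\|M\|_1\le C_\kappa$.

Put $\gamma=\eta+\tau(V)$. By \eqref{eq:parts}, $D=Q^*(\eta+\cS[V])Q$, and so
$\kappa\gamma W\le D\le\gamma W$. In particular, $\|QD^{-1/2}\|^2\le(\kappa\gamma)^{-1}$.
Since $U^*=Q^*M^{-1}Q$ commutes with $D$,
\[
\|W^{-1}\|\le\gamma\|D^{-1}\|=\gamma\|D^{-1/2}Q^*M^{-1}QD^{-1/2}\|
\le\kappa^{-1}\|M^{-1}\|\le C_\kappa.
\]

\paragraph{Step 2. The derivative.}
By \eqref{eq:flat-Phi}, \eqref{eq:sign-parts}, and \eqref{eq:energy-split}, we have
$\tau(W|y_j|)\le\sqrt{2\cE/\kappa}$. For $H=I$, \eqref{eq:re-g} gives
$\re g'(z)\ge-1/\kappa$. For general $H$, Step~1 gives $\|\xi-\zeta\|_1\le C_\kappa\sqrt\cE$.
Moreover, $\cE\le2\|W\|_2\|\xi\|_2$ by \eqref{eq:k-and-E}. Using \eqref{eq:sylvester1} of
Lemma~\ref{lem:sylvester}, we obtain
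\[
\|\xi\|_2^2=\tau(k^*D^{1/2}\xi D^{1/2})\le\tfrac12\|k\|\,\|\xi-\zeta\|_1
\le C_\kappa\eta^{-1}\|\xi\|_2^{1/2}.
\]
Hence $\|\xi\|_2\le C_\kappa\eta^{-2/3}$, and
$\|\dot M\|_1\le\|W\|_2\|\xi\|_2\le C_\kappa\eta^{-2/3}$.
\end{proof}

\subsection{Boundary values and spectral edges}\label{sub:boundary}
We prove parts~2--4 of Theorem~\ref{thm:definite}. The same arguments prove part~2 of
Theorem~\ref{thm:flat}, with Lemma~\ref{lem:flat} and its constants in place of
Lemma~\ref{lem:definite}. Write $L=\delta^{-10/3}$.

\paragraph{1. H\"older continuity in $z$.}
Let $z_1,z_2\in J_\delta+i(0,1]$ and $r=|z_1-z_2|$. If $r>\delta/2$, then
\eqref{eq:main-holder} follows from $\|M(z_j)\|_1\le3/\delta$. Otherwise, integrate $M'$ along
the polygonal path through $z_1$, $z_1+ir$, $z_2+ir$, $z_2$. By \eqref{eq:open}, this path lies
in $J_{\delta/2}+i(0,2]$. Therefore
\[
\|M(z_1)-M(z_2)\|_1\le CL\Bigl(2\int_0^r\eta^{-2/3}\dd\eta+r\cdot r^{-2/3}\Bigr)\le CLr^{1/3}.
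\]
This proves \eqref{eq:main-holder} and the existence of the continuous extension. The Stieltjes
inversion formula gives the statements about $\rho$.

\paragraph{2. H\"older continuity in $A$.}
Let $r=\|\widetilde A-A\|>0$. Join $A$ to $\widetilde A$ by a segment. Along this segment the
data are $\delta/2$-definite at $E$, by \eqref{eq:open}. Apply Lemma~\ref{lem:definite} at the
point $z+ir$ with $H=(A-\widetilde A)/r$, and integrate along the segment. This gives
$\|\widetilde M(z+ir)-M(z+ir)\|_1\le CLr^{1/3}$. Part~3 follows by applying
\eqref{eq:main-holder} to both $M$ and $\widetilde M$.

\paragraph{3. The edge estimate.}
On the rectangle $|E-E_0|\le r$, $0\le\eta\le1$, define
\[
u(E+i\eta)=\im g(E+i\eta)+32\delta^{-2}\eta.
\]
All these energies lie in $J_{\delta/2}$. So $u$ is continuous, and it is harmonic for $\eta>0$.
It is nondecreasing in $\eta$, because $\partial_\eta\im g=\re g'\ge-32\delta^{-2}$.

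Extend $u$ evenly in $\eta$. The extension is subharmonic in the disc $|z-E_0|<r$. Indeed, it is
the uniform limit, as $\varepsilon\downarrow0$, of the functions $u(E+i(\varepsilon+|\eta|))$.
Each of these is harmonic off the real axis. For $|\eta|<\varepsilon$ it equals the maximum of
the two harmonic functions $u(E+i(\varepsilon\pm\eta))$, by monotonicity.

By hypothesis, $u$ vanishes on a closed radius of the disc. In particular $u(E_0)=0$, so
\eqref{eq:main-holder} gives $u\le CLr^{1/3}$ on the closed disc. A branch of
$w=\sqrt{\pm(z-E_0)/r}$ maps the disc, slit along that radius, onto the upper half of the unit
disc. There the harmonic measure of the semicircle is
$\frac2\pi\arg\frac{1+w}{1-w}\le\frac4\pi|w|$. The maximum principle gives
\[
u(z)\le CLr^{1/3}\bigl(|z-E_0|/r\bigr)^{1/2}.
\]
For real $z$ this is \eqref{eq:main-edge}. \qed

\subsection{A technical lemma}\label{sub:technical}
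The next lemma recovers $\xi$ from $\xi-\zeta$. Its first estimate is a standard smoothness
argument of Kato type. The second is related to singular value bounds for matrices with
displacement structure; see \cite{BT}.

\begin{lemma}[The Sylvester equation]\label{lem:sylvester}
Let $U\in\cA$ be unitary with $D=\im U>0$. Let $k\in\cA$, $\xi=D^{1/2}kD^{1/2}$, and
$\zeta=U^*\xi U^*$. Then
\begin{align}
\|D^{1/2}\xi D^{1/2}\|_1&\le\tfrac12\|\xi-\zeta\|_1,\label{eq:sylvester1}\\
\|\xi\|_1&\le C\|k\|^{1/2}\,\tau\bigl(|\xi-\zeta|^{1/2}\bigr).\label{eq:sylvester2}
\end{align}
\end{lemma}
\begin{proof}
Put $F=U(\xi-\zeta)$. Then $|F|=|\xi-\zeta|$ and
\begin{equation}\label{eq:sylvester}
U\xi-\xi U^*=F.
\end{equation}

\paragraph{1. Proof of \eqref{eq:sylvester1}.}
We have $|e^{itU}|=e^{-tD}$, which tends to zero exponentially in norm as $t\to\infty$.
Differentiating $e^{itU}\xi e^{-itU^*}$ gives
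$\xi=-i\int_0^\infty e^{itU}Fe^{-itU^*}\dd t$. By the polar decomposition, $F=F_1F_2^*$ with
$\|F_1\|_2^2=\|F_2\|_2^2=\|F\|_1$. Hence
\[
\|D^{1/2}\xi D^{1/2}\|_1\le\int_0^\infty\|D^{1/2}e^{-tD}F_1\|_2\,\|D^{1/2}e^{-tD}F_2\|_2\dd t
\le\tfrac12\|F\|_1.
\]
The last step uses the Cauchy--Schwarz inequality and $\int_0^\infty De^{-2tD}\dd t=\frac12I$.

\paragraph{2. Proof of \eqref{eq:sylvester2}.}
For $j\ge0$, let $P_j$ be the spectral projection of $U$ for the set
\[
\Gamma_j=\{u\in\mathbb C:|u|=1,\ 2^{-j-1}<\im u\le2^{-j}\}.
\]
Put $P_{\ge j}=\sum_{i\ge j}P_i$. Only finitely many $P_j$ are nonzero, and
\begin{equation}\label{eq:dyadic}
\xi=\sum_jP_j\xi P_{\ge j}+\sum_jP_{\ge j+1}\xi P_j.
\end{equation}
The set $\Gamma_j$ consists of at most two arcs, of total length at most $\pi2^{-j}$. Divide it
into at most $15$ arcs of length at most $2^{-j-2}$. Let $P$ be the spectral projection for one
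of them, and let $u_0$ be a point of that arc. Then
\[
\|(u_0-U)P\|\le2^{-j-2},\qquad \|(u_0-U^*)^{-1}\|\le(\im u_0)^{-1}\le2^{j+1}.
\]
By \eqref{eq:sylvester}, $\xi(u_0-U^*)=F+(u_0-U)\xi$. Iterating, we obtain the norm-convergent
series
\[
P\xi P_{\ge j}=\sum_{n\ge0}(u_0-U)^nP\,F\,(u_0-U^*)^{-n-1}P_{\ge j}.
\]
Its $n$th term has the form $T_1FT_2$ with $\|T_1\|\|T_2\|\le2^{j+1-n}$.

On the other hand, $\|D^{1/2}P_{\ge j}\|\le2^{-j/2}$, so $\|P\xi P_{\ge j}\|\le2^{-j}\|k\|$.
With $f(x)=\min(x,2^{-j}\|k\|)$, this says that
$\|P\xi P_{\ge j}\|_1=\tau f(|P\xi P_{\ge j}|)$. Apply \eqref{eq:FK} to the series; the remainders
tend to zero in norm. We get
\[
\|P\xi P_{\ge j}\|_1\le\sum_{n\ge0}\tau\Bigl(\min\bigl(2^{j+1-n}|F|,\,2^{-j}\|k\|\bigr)\Bigr).
\]
For $\alpha,\beta\ge0$, summing two geometric series gives
$\sum_j\min(2^j\alpha,2^{-j}\beta)\le4\sqrt{\alpha\beta}$. Therefore
\[
\sum_j\|P_j\xi P_{\ge j}\|_1\le60\sum_{n\ge0}2^{(1-n)/2}\|k\|^{1/2}\tau(|F|^{1/2})
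\le C\|k\|^{1/2}\tau(|F|^{1/2}).
\]
The second sum in \eqref{eq:dyadic} is treated in the same way after taking adjoints, since
$U\xi^*-\xi^*U^*=-F^*$ and $\tau(|F^*|^{1/2})=\tau(|F|^{1/2})$.
\end{proof}

\section{Appendices}
\subsection{The integral formula on a strip}\label{app:strip}
Let $\varphi$ be entire and bounded on $|\re w|\le1/2$. In this strip, the function
$\pi\varphi(w)/\sin(\pi w)$ is holomorphic except at $w=0$, where its residue is $\varphi(0)$.
It decays exponentially as $|\im w|\to\infty$. Since $\sin(\pi(it\pm\frac12))=\pm\cosh(\pi t)$,
the residue theorem gives
\[
\varphi(0)=\frac12\int_{\mathbb R}\frac{\varphi(it+\frac12)+\varphi(it-\frac12)}{\cosh(\pi t)}\dd t.
\]
This is \eqref{eq:strip}. The choice $\varphi=1$ shows that $\omega$ has total mass one.

\subsection{Optimality of the exponent}\label{app:sharp}
We recall the classical cusp in the free convolution of a Bernoulli law with a semicircle law.
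Let $\cA=\mathbb C^2$ with the uniform trace, $A=(1,-1)$, and $\cS[T]=\tau(T)I$. Then
\eqref{eq:flat} holds with $\kappa=1$. Since $T\le2\tau(T)I$ for $T\ge0$, the operator
$I/\sqrt2$ is a mode. So both theorems apply at $E=0$.

Given $\eta>0$, choose $v>0$ with $\eta=v^3/(1+v^2)$. The element $M=(A-iv)^{-1}$ has positive
imaginary part and $\tau(M)=iv/(1+v^2)=iv-i\eta$. Hence it solves \eqref{eq:dyson} at $z=i\eta$,
and
\[
\im g(i\eta)=v-\eta\sim\eta^{1/3}\qquad\text{as }\eta\downarrow0.
\]
In particular, $\rho(0)=0$. If $\rho$ were H\"older continuous with an exponent
$\alpha\in(1/3,1)$, the Poisson integral formula would give $\im g(i\eta)=O(\eta^\alpha)$, a
contradiction.

\end{document}
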